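\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} \ {\em #2}\par\smallskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{{\bf p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Complex Gaussian kernels beyond the exponent two:\\ the exact range of Lieb's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all the exponents for which Gaussian functions control the norm of every multilinear form with a complex Gaussian kernel on $L^{p_1}\times\cdots\times L^{p_n}$. They do so, up to a factor depending only on the exponents and the dimension, if and only if $\max p_i\le2$ or $\sum 1/p_i'\le1$. In particular, the hypothesis $p\le q$ in Lieb's theorem on operators from $L^p$ to $L^q$ cannot be relaxed at all. For $p>q$ we find the statement that replaces it: the optimal changes of density are Gaussian. This gives a finite dimensional minimax formula which computes the norm of every Gaussian kernel within a factor $O(\sqrt d\,)$ in dimension $d$, and the growth rate of its tensor powers exactly. As applications we treat the H\"older--Young inequality for Wick products with complex parameters, and we complete the complex hypercontractivity theorem on infinite dimensional Gaussian spaces to all $1<p,q<\infty$.
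\end{abstract}

\section{Introduction}

A fundamental theorem of Lieb \cite{Lieb} reduces many sharp inequalities to computations with matrices. It concerns multilinear forms
\begin{equation}\label{form}
I_K(f_1,\dots,f_n)=\int K(x_1,\dots,x_n)\prod_{i=1}^nf_i(x_i)\,dx_1\cdots dx_n
\end{equation}
whose kernel is the exponential of a quadratic form. In two general situations the norm of $I_K$ on $L^{p_1}\times\cdots\times L^{p_n}$ can be computed from Gaussian functions alone. In the first, $K$ is positive, while $n$ and the exponents are arbitrary. This covers the sharp Young inequality (\cite{Beckner}, \cite{BL}) and Nelson's estimate \cite{Nelson}. In the second, $K$ is complex, $n=2$, and $K$ acts from $L^p$ to $L^q$ with $p\le q$. This covers Beckner's Hausdorff--Young inequality and complex hypercontractivity (\cite{Weissler}, \cite{Epperson}, \cite{Janson}). For $p>q$, Lieb treated special classes of kernels only.

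Da Pelo, Lanconelli and Stan (\cite{DLS11}, \cite{DLS15}) used the first situation to study products $\diamond_T$ which join the Wick product ($T=0$) to the point--wise product ($T=I$). For commuting real operators $C$, $D$, $T$ they found sharp conditions for the H\"older--Young inequality
\begin{equation}\label{HY}
\|\Gamma(C)\varphi\diamond_T\Gamma(D)\psi\|_r\le N\,\|\varphi\|_p\|\psi\|_q
\end{equation}
to hold on a Gaussian space with $N=1$. The Fourier transform and the Moyal product enter the same family once the parameters are complex. The kernel then oscillates and there are three functions, so that neither form of Lieb's theorem applies. Even the case $\psi=1$ lies outside it when $p>r$.

One is thus led to ask for which exponents Gaussian functions govern \emph{all} complex Gaussian kernels. Our first result (Theorem \ref{range}) is that they determine the norm of (\ref{form}), up to a factor depending only on the exponents and the dimension, if and only if
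\begin{equation}\label{good}
\max_ip_i\le2\qquad\mbox{or}\qquad\sum_{i=1}^n\frac1{p_i'}\le1 .
\end{equation}
For $n=2$ this is exactly Lieb's condition $p\le q$. For (\ref{HY}) it reads
\begin{equation}\label{goodHY}
p,q\le2\le r\qquad\mbox{or}\qquad\frac1p+\frac1q\ge1+\frac1r .
\end{equation}
The substance of the theorem is the case in which some $p_i$ exceeds $2$. There the dividing line is the exponent relation of Young's inequality. On one side we prove the estimate by an extrapolation argument. On the other side, functions built on lattices beat all Gaussian functions by an arbitrarily large factor.

Our second result (Theorem \ref{minimax}) tells what takes the place of Lieb's theorem when $p>q$. By H\"older's inequality one can bound the norm by inserting two weights and working in a single space $L^s$. We show that the best weights are Gaussian, and that this bound is off by at most a factor $O(\sqrt d\,)$ in dimension $d$. The loss disappears under tensor powers. As a consequence (Corollary \ref{hyper}) we find all complex $z$ for which $\Gamma(zI)$ is bounded from $L^p$ to $L^q$, $p>q$, over an infinite dimensional Gaussian space.

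Section 2 fixes the notation and states the known results that we use. In Section 3 we normalize Gaussian kernels and relate them to Wick products. Section 4 contains an auxiliary estimate obtained from a phase space representation. Sections 5 and 6 are devoted to the two main theorems.

\section{Background}

We write $\langle z,w\rangle=\sum z_kw_k$ for the bilinear pairing of $\C^m$, and $p'$ for the exponent conjugate to $p$. The letter $c$ denotes positive constants which depend only on the exponents and may change from line to line.

The Hermitian part of a complex symmetric matrix $J$ is its entrywise real part $\re J$. If $\re J\ge\epsilon I>0$, then the singular values of $J$ are at least $\epsilon$, $\re (J^{-1})>0$, and $|\det J|\ge\det\re J$. A \emph{Gaussian function} on $\R^m$ is a nonzero multiple of
\[
f(x)=\exp\left(-\tfrac12\langle Jx,x\rangle+\langle l,x\rangle\right),\qquad \re J>0,\quad l\in\C^m .
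\]
It is \emph{centered} if $l=0$. We have
\begin{equation}\label{gnorm}
\|f\|_p=(2\pi/p)^{m/(2p)}(\det\re J)^{-1/(2p)}\|f\|_\infty .
\end{equation}
In every dimension we put $g(x)=e^{-|x|^2/2}$.

A \emph{Gaussian kernel} is a centered Gaussian function $K$ on $\R^d=\R^{d_1}\times\cdots\times\R^{d_n}$. We call its matrix $M$, so that $K(x)=K(0)e^{-\langle Mx,x\rangle/2}$. For $\bp=(p_1,\dots,p_n)$ let
\begin{equation}\label{norm}
\|K\|_\bp=\sup\frac{|I_K(f_1,\dots,f_n)|}{\prod\|f_i\|_{p_i}},
\end{equation}
and let $\|K\|^G_\bp$ be the same supremum over Gaussian functions. When $n=2$ we also write $Kf(y)=\int K(y,x)f(x)dx$ and $\|K\|_{p\to q}=\|K\|_{(q',p)}$, and similarly for $\|K\|^G_{p\to q}$.

\begin{observation}\label{dummy}
Multiplying $K$ by $g(x')$, where $x'$ is a new variable attached to the $i$--th function, multiplies both $\|K\|_\bp$ and $\|K\|_\bp^G$ by $\|g\|_{p_i'}$.
\end{observation}

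This follows by integrating out $x'$ and using H\"older's inequality. In particular, there is no loss in allowing $y$ and $x$ to have different dimensions in the next theorem, which is due to Lieb \cite[Section IV]{Lieb}.

\begin{theorem}\label{Lieb}
Let $K(y,x)$ be the exponential of a complex quadratic form, and assume that $K$ is a bounded function. If $1<p\le q<\infty$, then $\|K\|_{p\to q}=\|K\|^G_{p\to q}$.
\end{theorem}

We also need the geometric Brascamp--Lieb inequality of Ball and Barthe (see \cite{Barthe}).

\begin{theorem}\label{GBL}
Let $B_k:\R^m\to\R^{m_k}$ be linear maps and $\theta_k\ge0$, with $B_kB_k^t=I$ and $\sum\theta_kB_k^tB_k=I$. Then, for non--negative integrable $F_k$,
\[
\int_{\R^m}\prod F_k(B_ku)^{\theta_k}du\le\prod\Big(\int F_k\Big)^{\theta_k}.
\]
\end{theorem}

Finally we recall two factorization theorems. The first is Maurey's (\cite{Maurey}; see also \cite{Defant}) and the second is Nikishin's \cite{Nikishin}.

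\begin{theorem}\label{Maurey}
Let $1<q\le2\le p<\infty$, $1/a=1/2-1/p$ and $1/b=1/q-1/2$. For every bounded operator $S:L^p\to L^q$ there are $u,v\ge0$ such that $\|u\|_a\|v\|_b\le c\|S\|$ and $\|(Sf)/v\|_2\le\|uf\|_2$ for all $f\in L^p$.
\end{theorem}

\begin{theorem}\label{Nikishin}
Let $1\le p\le2$, $q\ge1$, let $\nu$ be a probability measure, and let $S:L^p\to L^q(\nu)$ be bounded. There is a set $E$ with $\nu(E)\ge7/8$ such that
\[
\nu\left(E\cap\{|Sf|>\lambda\}\right)\le(8\|S\|/\lambda)^p\qquad\mbox{for all }\lambda>0,\ \|f\|_p=1 .
\]
\end{theorem}

Since the constant matters to us, we recall the standard argument.

\begin{proof}
Call a set $F$ of positive measure bad if $|Sf|>8\|S\|$ on $F$ for some $f$ with $\|f\|_p^p\le\nu(F)$. Take a maximal disjoint family of bad sets $F_k$, with functions $f_k$. Averaging over random signs, we get for every finite subfamily
\[
\int\max_k|Sf_k|\,d\nu\le\|S\|\,{\mathbb E}\Big\|\sum\pm f_k\Big\|_p\le\|S\|\Big(\sum\|f_k\|_p^p\Big)^{1/p}\le\|S\| .
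\]
Hence $\nu(\cup F_k)\le1/8$. The complement $E$ contains no bad set, and this implies the stated inequality.
\end{proof}

\section{Normalized kernels and generalized Wick products}

In this section $1<p_i<\infty$. To a Gaussian kernel we attach the complex symmetric matrices
\[
\Sigma=(I+M)^{-1},\qquad\Omega=2\Sigma-I .
\]
They satisfy $M=(I-\Omega)(I+\Omega)^{-1}$ and
\begin{equation}\label{cayley}
\re M=(I+\Omega^*)^{-1}(I-\Omega^*\Omega)(I+\Omega)^{-1}.
\end{equation}
Thus $\re M>0$ is equivalent to $\|\Omega\|<1$. We say that $K$ is \emph{$\bp$--normalized} if the diagonal blocks of $\Sigma$ are $\Sigma_{ii}=I/p_i$. We abbreviate $I_K(g,\dots,g)$ to $I_K(g)$. For $\zeta\in\C^d$,
\begin{equation}\label{laplace}
\int K(x)g(x)e^{\langle\zeta,x\rangle}dx=I_K(g)\,e^{\langle\Sigma\zeta,\zeta\rangle/2},\qquad
|I_K(g)|=(2\pi)^{d/2}|K(0)|\,|\det\Sigma|^{1/2}.
\end{equation}

\begin{lemma}\label{normalize}
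The quotient in (\ref{norm}) has a maximizer $h=(h_1,\dots,h_n)$ among centered Gaussian functions. Move the phases of the $h_i$ into the kernel and change each variable $x_i$ linearly, so that $h_i$ becomes a multiple of $g$. Then the new kernel is $\bp$--normalized.
\end{lemma}

\begin{proof}
If $h_i$ has matrix $J_i$ and $J=\oplus J_i$, the quotient is a fixed multiple of
\[
|\det(M+J)|^{-1/2}\prod(\det\re J_i)^{1/(2p_i)} .
\]
Choose $\epsilon>0$ with $\re M\ge\epsilon I$, and $\vartheta<1$ larger than all the $1/p_i$. Then
\[
|\det(M+J)|\ge\det(\epsilon I+\re J)^{\vartheta}\left(\epsilon^{d-1}\|M+J\|\right)^{1-\vartheta}.
\]
So the quotient tends to zero when $\|J\|\to\infty$ or when an eigenvalue of $\re J$ tends to zero. Therefore a maximizer exists.

Suppose now that $h_i=g$ for all $i$. Integrating $K$ against all the functions except the $i$--th gives a centered Gaussian function $K_i(x_i)$. The extremizer $\overline{K_i}|K_i|^{p_i'-2}$ of H\"older's inequality is again a centered Gaussian function, so it must be a multiple of $g$. Hence $K_ig$ is a multiple of $g^{p_i}$. Taking $\zeta$ in the $i$--th block in (\ref{laplace}), we find $\Sigma_{ii}=I/p_i$.
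\end{proof}

The operations in this lemma leave the number $\|K\|_{\bf q}\prod\|h_i\|_{q_i}/|I_K(h)|$ unchanged for every tuple of exponents ${\bf q}$.

We turn to Gaussian spaces. Let $\gamma$ be the standard Gaussian measure on $\R^m$. The \emph{exponential functions} are $\varphi_\xi(x)=e^{\langle\xi,x\rangle-\langle\xi,\xi\rangle/2}$, $\xi\in\C^m$. Their span is dense in $L^p(\gamma)$, and
\[
\|\varphi_\xi\|_{L^p(\gamma)}=e^{Q_p(\xi)/2},\qquad Q_p(\xi):=(p-1)|\re\xi|^2+|\im\xi|^2 .
\]
For complex matrices $C$ and $T$, the second quantization and the $T$--Wick product are defined on this span by the formulas of \cite{DLS15}:
\[
\Gamma(C)\varphi_\xi=\varphi_{C\xi},\qquad\varphi_\xi\diamond_T\varphi_\eta=e^{\langle T\xi,\eta\rangle}\varphi_{\xi+\eta}.
\]
The map $\iota_p\varphi(x)=\varphi(\sqrt p\,x)g(x)$ carries $L^p(\gamma)$ onto $L^p(\R^m)$ and multiplies norms by $\|g\|_p$.

\begin{lemma}\label{dictionary}
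The relation
\begin{equation}\label{AK}
I_K(\iota_{p_1}\varphi_{\xi_1},\dots,\iota_{p_n}\varphi_{\xi_n})=I_K(g)\,e^{\langle A\xi,\xi\rangle/2}
\end{equation}
defines a homeomorphism between the matrices $M$ of $\bp$--normalized kernels and the complex symmetric matrices $A$ with zero diagonal blocks such that
\begin{equation}\label{local}
\re\langle A\xi,\xi\rangle<\sum Q_{p_i}(\xi_i)\qquad\mbox{for all }\xi\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\oplus p_iI$ and $\zeta=P^{1/2}\xi$. By (\ref{laplace}), relation (\ref{AK}) means $A=P^{1/2}\Sigma P^{1/2}-I$. The diagonal blocks of $A$ vanish exactly when $\Sigma_{ii}=I/p_i$. Condition (\ref{local}) becomes $\re\langle\Omega\zeta,\zeta\rangle<|\zeta|^2$. For a complex symmetric $\Omega$ this is the same as $\|\Omega\|<1$.
\end{proof}

The form $\int(\Gamma(C)\varphi\diamond_T\Gamma(D)\psi)\,\chi\,d\gamma$ corresponds in this way to $\bp=(p,q,r')$ and
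\begin{equation}\label{ACDT}
A_{21}=D^tTC,\qquad A_{31}=C,\qquad A_{32}=D .
\end{equation}
Since $\max_\zeta[2\re\langle w,\zeta\rangle-Q_{r'}(\zeta)]=Q_r(w)$, condition (\ref{local}) reads
\begin{equation}\label{localHY}
2\re\langle TC\xi,D\eta\rangle+Q_r(C\xi+D\eta)<Q_p(\xi)+Q_q(\eta),\qquad(\xi,\eta)\ne0 .
\end{equation}
Testing on exponential functions shows that the non--strict form of (\ref{localHY}) is necessary for (\ref{HY}) to hold with any constant $N$.

\section{A phase space representation}

The next lemma will serve as an endpoint for the interpolation in Section 5.

\begin{lemma}\label{endpoint}
If $1<p_i\le2$ for all $i$ and $K$ is $\bp$--normalized, then $\|K\|_\bp\le c^d|I_K(g)|$.
\end{lemma}

\begin{proof}
For $z=a+i\xi\in\C^m$ put $g_z(x)=e^{i\langle\xi,x\rangle}g(x-a)$ and $\tilde f(z)=\int f\overline{g_z}$. Fourier inversion gives $f=(2\pi^{3/2})^{-m}\int\tilde f(z)g_z\,dz$ for Schwartz functions $f$.

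Identify $\C^d$ with $\R^{2d}$, and define a real symmetric operator $\Pi$ by
\[
\Pi z\cdot z=\tfrac12|z|^2+\tfrac12\re\langle\Omega z,z\rangle .
\]
Then $0\le\Pi\le I$. Because $K$ is normalized, the restriction of this quadratic form to the $i$--th block is
\begin{equation}\label{block}
|a_i|^2/p_i+|\xi_i|^2/p_i' .
\end{equation}
Let $\Pi'=I-\Pi$. By (\ref{laplace}), $|I_K(g_{z_1},\dots,g_{z_n})|=|I_K(g)|e^{-\Pi'z\cdot z/2}$. Therefore
\[
|I_K(f_1,\dots,f_n)|\le|I_K(g)|\,Y,\qquad Y:=\int e^{-\Pi'z\cdot z/2}\prod|\tilde f_i(z_i)|\,dz .
\]

Insert the integral of $(2\pi)^{-d}e^{-|z'|^2/2}$ over $z'\in\R^{2d}$, and make the orthogonal change of variables
\[
u=\Pi^{1/2}z-\Pi'^{1/2}z',\qquad v=\Pi'^{1/2}z+\Pi^{1/2}z' .
\]
We have $|v|^2+\Pi'u\cdot u\le4(\Pi'z\cdot z+|z'|^2)$. Thus, with $z=\Pi^{1/2}u+\Pi'^{1/2}v$,
\begin{equation}\label{Y}
Y\le\int e^{-|v|^2/8}\int e^{-\Pi'u\cdot u/8}\prod|\tilde f_i(z_i)|\,du\,dv .
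\end{equation}

Let $H_i(a)$ be the $L^{p_i'}$--norm of $\xi\mapsto\tilde f_i(a+i\xi)$. Put $F_i=|\tilde f_i|^{p_i'}H_i^{p_i-p_i'}$, $G_i=H_i^{p_i}$ and $\theta_i=2/p_i-1\ge0$. Then
\[
|\tilde f_i(z_i)|=F_i(z_i)^{1/p_i'}G_i(a_i)^{\theta_i},\qquad\int F_i=\int G_i\le c^d\|f_i\|_{p_i}^{p_i}.
\]
The last bound is the Hausdorff--Young inequality for $f_i\,g(\cdot-a)$, integrated over $a$.

Let $B_i'u$ and $B_i''u$ be the $a_i$--component and the $\xi_i$--component of $\Pi^{1/2}u$, multiplied by $\sqrt{p_i}$ and $\sqrt{p_i'}$ respectively, and let $B_i=(B_i',B_i'')$. By (\ref{block}), $B_iB_i^t=I$. If $e_k$ is an orthonormal eigenbasis of $\Pi'$, with eigenvalues $\lambda_k\in[0,1]$, then
\[
\sum_i\Big(\frac{|B_iu|^2}{p_i'}+\theta_i|B_i'u|^2\Big)+\sum_k\lambda_k(e_k\cdot u)^2=\Pi u\cdot u+\Pi'u\cdot u=|u|^2 .
\]
Moreover $e^{-\Pi'u\cdot u/8}=\prod_k(e^{-(e_k\cdot u)^2/8})^{\lambda_k}$. For fixed $v$ we can thus apply Theorem \ref{GBL} to translates and dilates of the $F_i$ and $G_i$. Since $1/p_i'+\theta_i=1/p_i$, the inner integral in (\ref{Y}) is at most $c^d\prod\|f_i\|_{p_i}$. It remains to integrate over $v$.
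\end{proof}

\section{The exact range of exponents}

\begin{theorem}\label{range}{\bf (Range of Lieb's principle for complex kernels)}
Let $n\ge2$ and $1<p_1,\dots,p_n<\infty$. If
\[
\max_ip_i\le2\qquad\mbox{or}\qquad\sum_{i=1}^n\frac1{p_i'}\le1,
\]
then there is $c=c(\bp)$ such that every Gaussian kernel, in any dimensions $d_1,\dots,d_n$, satisfies
\begin{equation}\label{main}
\|K\|^G_\bp\le\|K\|_\bp\le c^d\,\|K\|^G_\bp .
\end{equation}
For every other $\bp$ there are fixed dimensions $d_i\le4$ in which the ratio $\|K\|_\bp/\|K\|^G_\bp$ is unbounded.
\end{theorem}

Steps 1--3 below prove (\ref{main}), whose first inequality is trivial. Steps 4--6 construct the counterexamples.

\begin{proof}
Order the exponents so that $p_1$ is the largest. If $p_1\le2$, then Lemmas \ref{normalize} and \ref{endpoint} give (\ref{main}), using only centered Gaussian functions. From now on $p_1>2$.

\step{1}{Under Young's condition, we place $\bp$ between two simpler tuples.}
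Assume $\sum1/p_i'\le1$, that is, $\sum_{j\ge2}1/p_j'\le1/p_1$. The numbers $\kappa_j=p_1/(2p_j')$, $j\ge2$, have sum at most $1/2$. In the space of reciprocal exponents $\sigma\in[0,1]^n$, consider the points
\[
P_*=(0,1,\dots,1),\qquad P_\mu=(\tfrac12,1-\mu\kappa_2,\dots,1-\mu\kappa_n),\quad0\le\mu\le1 .
\]
Then
\begin{equation}\label{segment}
\Big(\frac1{p_1},\dots,\frac1{p_n}\Big)=\frac2{p_1}P_1+\Big(1-\frac2{p_1}\Big)P_* .
\end{equation}
Let $F(\sigma)$ be the logarithm of the norm of $I_K$ for the exponents $1/\sigma_i$. By the multilinear Riesz--Thorin theorem, $F$ is convex. To a tuple $h$ of centered Gaussian functions with $h_i(0)=1$ we attach the affine function
\[
\ell_h(\sigma)=\log|I_K(h)|-\sum\sigma_i\log\|h_i\|_1 .
\]
By (\ref{gnorm}), the logarithm of the quotient (\ref{norm}) at $h$ exceeds $\ell_h(\sigma)$ by a number in $[0,d]$ which does not depend on $h$. In particular $\ell_h\le F$. In view of (\ref{segment}), it is enough to find \emph{one} tuple $h$ such that
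\begin{equation}\label{goal}
F(P_*)\le\ell_h(P_*)+cd\qquad\mbox{and}\qquad F(P_1)\le\ell_h(P_1)+cd .
\end{equation}
For $0<\mu<1$, let $\ell_\mu$ be the function $\ell_h$ of a maximizer $h$ for $P_\mu$, given by Lemma \ref{normalize}.

\step{2}{The maximizer for $P_\mu$ is almost extremal for $P_0$ and $P_*$:
\begin{equation}\label{logloss}
F(P)\le\ell_\mu(P)+cd\log\frac2{1-\mu},\qquad P\in\{P_0,P_*\}.
\end{equation}}
The function $F-\ell_\mu$ is not affected by normalization. So we may assume that $h=(g,\dots,g)$, $\Sigma_{11}=I/2$ and $\Sigma_{jj}=(1-\mu\kappa_j)I$. We use the index $\bullet$ for the union of the blocks $2,\dots,n$.

The matrix $I-\re\Sigma_{\bullet\bullet}=(I-\re\Omega_{\bullet\bullet})/2$ is positive semi--definite, with diagonal blocks $\mu\kappa_jI$. The norm of such a matrix is at most the sum of the norms of its diagonal blocks. Hence
\[
\re\Sigma_{\bullet\bullet}\ge(1-\mu/2)I .
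\]
This is where Young's condition enters. The Schur complement formula gives
\[
(I+M_{11})^{-1}=\tfrac12(I+Z),\qquad Z=-2\Sigma_{1\bullet}\Sigma_{\bullet\bullet}^{-1}\Sigma_{\bullet1}.
\]
Since $\|\Sigma_{1\bullet}\|=\|\Omega_{1\bullet}\|/2\le1/2$, we have $\|Z\|\le1/(2-\mu)$. Applying (\ref{cayley}) to $M_{11}$ and $Z$, we get
\[
\re M_{11}\ge\frac{1-\|Z\|}{1+\|Z\|}\,I\ge\frac{1-\mu}3\,I .
\]
We also get
\[
|\det\Sigma|=|\det\Sigma_{\bullet\bullet}|\,|\det\tfrac12(I+Z)|\ge\Big(\frac{1-\mu}4\Big)^d .
\]
The norms of $I_K$ at $P_*$ and $P_0$ are $\sup_{x_\bullet}\|K(\cdot,x_\bullet)\|_s$, with $s=1$ and $s=2$ respectively. As a function of $x_\bullet$ this norm is a centered Gaussian function, so the supremum is attained at $x_\bullet=0$. By (\ref{gnorm}) and (\ref{laplace}), both norms are at most $(c/(1-\mu))^d|I_K(g)|$. This proves (\ref{logloss}).

\step{3}{The logarithmic loss is integrable, so we can extrapolate to $\mu=1$.}
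The function $\psi(\mu)=\sup_h\ell_h(P_\mu)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. The line $\mu'\mapsto\ell_\mu(P_{\mu'})$ supports it at $\mu$. Wherever $\psi$ is differentiable, (\ref{logloss}) and $\psi(0)\le F(P_0)$ therefore give
\[
\psi(\mu)-\mu\psi'(\mu)=\ell_\mu(P_0)\ge\psi(0)-cd\log\frac2{1-\mu}.
\]
Equivalently,
\[
\frac d{d\mu}\,\frac{\psi(\mu)-\psi(0)}\mu\le\frac{cd}{\mu^2}\log\frac2{1-\mu}.
\]
Integrate over $(1/2,1)$ and write $\ell=\ell_{1/2}$. We obtain
\[
\psi(1)\le2\psi(\tfrac12)-\psi(0)+cd\le2\ell(P_{1/2})-\ell(P_0)+cd=\ell(P_1)+cd .
\]
All the exponents at $P_1$ lie in $(1,2]$, so $F(P_1)\le\psi(1)+cd$ by the case already treated. Together with (\ref{logloss}) for $\mu=1/2$, this gives (\ref{goal}). Thus (\ref{main}) is proved.

\step{4}{When Young's condition fails and only $p_1$ exceeds $2$, we build a kernel on which Gaussian functions can fill only half of the dimensions.}
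Assume $p_2,\dots,p_n\le2$ and $\sum_{j\ge2}1/p_j'>1/p_1$. Define $r$ and $t$ by
\[
r=p_1',\qquad\frac1t=\min\Big(\frac12,\sum_{j\ge2}\frac1{p_j'}\Big),\qquad\mbox{so that}\quad r<2\le t<p_1 .
\]
For $z=(a,\xi)\in\R^2$ let $W(z)h(\tau)=e^{2\pi i\xi\tau}h(\tau-a)$ be the Weyl operator on $L^2(\R)$. Let $e_0(\tau)=2^{1/4}e^{-\pi\tau^2}$ and $e_z=W(z)e_0$. With $(\cdot,\cdot)$ denoting the inner product of $L^2(\R)$, we have the standard identities (see \cite{Folland})
\begin{gather}
W(z)W(z')=e^{-2\pi ia\xi'}W(z+z'),\qquad(e_z,e_0)=e^{i\pi a\xi-\pi|z|^2/2},\label{weyl}\\
\int(h,e_z)(e_z,h')\,dz=(h,h').\label{resolution}
\end{gather}
Put $W[f]=\int f(y)W(y)dy$, and $\widehat X(z,z')=(Xe_z,e_{z'})$ for an operator $X$. In terms of the Schatten norms,
\begin{equation}\label{schatten}
\|W[f]\|_{S^{p'}}\le\|f\|_p\quad(1\le p\le2),\qquad\|\widehat X\|_t\le\|X\|_{S^t}\quad(2\le t\le\infty).
\end{equation}
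Both inequalities are identities at the exponent $2$ and obvious at the other end, and follow by interpolation.

Let $x_1=(z,z')\in\R^4$ and $x_2,\dots,x_n\in\R^2$. For large $R$ put $w(x)=e^{-|x|^2/R^2}$, in every dimension, and define $K_R=w\,k$, where
\begin{equation}\label{k}
k(x)=\big(W(x_2)\cdots W(x_n)e_z,e_{z'}\big)=e^{i\Theta(x)}e^{-\pi|z+x_2+\cdots+x_n-z'|^2/2}.
\end{equation}
By (\ref{weyl}), $\Theta$ is a real quadratic form, so $K_R$ is a Gaussian kernel. We have
\[
I_{K_R}(f_1,\dots,f_n)=\int f_1\,w\widehat X,\qquad X=W[wf_2]\cdots W[wf_n].
\]
H\"older's inequality for Schatten norms and (\ref{schatten}) give $\|\widehat X\|_t\le\prod_{j\ge2}\|f_j\|_{p_j}$.

Suppose that $f_2,\dots,f_n$ are Gaussian. Then $\widehat X$ is bounded and is the exponential of a quadratic polynomial. So the Hessian $S$ of $-\log|\widehat X|$ is a constant positive semi--definite matrix. Writing $z=a+i\xi$, we have
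\[
e_z(\tau)=2^{1/4}e^{-\pi a^2}e^{-\pi\tau^2+2\pi\tau z},\qquad2a^2=|z|^2+\re z^2 .
\]
It follows that $\log|\widehat X|+\pi|x_1|^2/2$ is the real part of a holomorphic function of $(z,\overline{z'})$. Hence the spectrum of $S-\pi I$ is symmetric about $0$, and two of the four eigenvalues of $S$ are at least $\pi$. Consequently $\det(S+2R^{-2}I)\ge R^{-4}$. By (\ref{gnorm}), $\|w\widehat X\|_r\le cR^{2/r-2/t}\|w\widehat X\|_t$. We conclude that
\begin{equation}\label{upper}
\|K_R\|_\bp^G\le cR^{2/r-2/t}.
\end{equation}

\step{5}{A lattice fills all the dimensions.}
Let $L\ge4$ be an integer and $\eta>0$, both to be chosen depending only on $n$. Put ${\cal L}_R=L{\mathbb Z}^2\cap[-R,R]^2$, $N=\#{\cal L}_R$ and $\epsilon=\eta/R$. We take $f_2=\cdots=f_n=f$, where
\[
wf=\epsilon^{-2}\,1_{{\cal L}_R+[0,\epsilon]^2}.
\]
Then $\widehat X(z,z')$ is a sum over $\lambda_2,\dots,\lambda_n\in{\cal L}_R$. Each term is the average of $k$ over the points $x_j\in\lambda_j+[0,\epsilon]^2$.

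Let $|z-\lambda|\le1$ and $|z'-\lambda'|\le1$, where $\lambda,\lambda'\in{\cal L}_{R/4}$. By (\ref{weyl}), $W$ is a homomorphism on ${\mathbb Z}^2$. So the value of $k$ at $x_j=\lambda_j$ depends only on $\sum\lambda_j$. Since $|\nabla\Theta|\le cR$ on the region considered, we can fix $\eta$ so small that $\Theta$ varies by at most $1$ within each average.

Consider first the terms with $\sum\lambda_j=\lambda'-\lambda$. There are at least $c_nN^{n-2}$ of them, with $c_n>0$ independent of $L$, because $\lambda_2,\dots,\lambda_{n-1}$ can be chosen freely in ${\cal L}_{R/(2n)}$. In all these terms the argument of $k$ is within $1$ of a common value, and $|k|\ge e^{-9\pi/2}$. Their sum has modulus at least $c_n\cos(1)e^{-9\pi/2}N^{n-2}$.

Every other value of $\sum\lambda_j$ occurs at most $N^{n-2}$ times. By (\ref{k}), the remaining terms contribute at most
\[
N^{n-2}\sum_{0\ne\omega\in L{\mathbb Z}^2}e^{-\pi(|\omega|-3)^2/2}.
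\]
We fix $L$ so large that this is less than half of the previous bound. Then $|w\widehat X|\ge cR^{2(n-2)}$ on a set of measure at least $cR^4$. On the other hand, $\|f\|_{p_j}\le c\,\epsilon^{-2}(N\epsilon^2)^{1/p_j}\le cR^2$. Hence $\|K_R\|_\bp\ge cR^{4/r-2}$. With (\ref{upper}),
\[
\frac{\|K_R\|_\bp}{\|K_R\|^G_\bp}\ge cR^{2/t-2/p_1}\longrightarrow\infty .
\]

\step{6}{If two exponents exceed $2$, a simpler kernel suffices.}
Let $p_1,p_2>2$ and $r=p_1'<p_2$. Multiplying the kernel by $g(x_3)\cdots g(x_n)$ does not change the ratio of the two norms, so we may assume $n=2$. On $\R^2\times\R^2$ take
\[
K_R(z',z)=w(z')\,(e_z,e_{z'})\,w(z).
\]
Thus $K_Rf=w\,{\cal P}(wf)$, where ${\cal P}$ has the kernel $(e_z,e_{z'})$. This kernel has modulus $e^{-\pi|z-z'|^2/2}$, so ${\cal P}$ is bounded on $L^{p_2}$. If $f$ is Gaussian, then as in Step 4 the Hessian of $-\log|{\cal P}(wf)|$ is positive semi--definite and has an eigenvalue at least $\pi$. By (\ref{gnorm}),
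\[
\|K_R\|^G_\bp\le cR^{1/r-1/p_2}.
\]
Now let $h(z)=\sum_{\lambda\in{\cal L}_R}(e_\lambda,e_z)$. By (\ref{resolution}), ${\cal P}h=h$. If $L$ is large, then $|h|\ge c$ on the unit discs centered at the points of ${\cal L}_R$. Everywhere we have $|h(z)|\le c\exp(-{\rm dist}(z,{\cal L}_R)^2)$. So $f=h/w$ satisfies $\|f\|_{p_2}\le cR^{2/p_2}$ and $\|K_Rf\|_r\ge cR^{2/r}$ for large $R$. The ratio of the two norms is at least $cR^{1/r-1/p_2}$, which is unbounded.
\end{proof}

The positive part extends to oscillatory versions of the Brascamp--Lieb integrals used in \cite{DLS15}.

\begin{corollary}\label{oscBL}
Assume (\ref{good}). Let $B_i:\R^m\to\R^{d_i}$ be linear, and let $J$ be complex symmetric with $\re J\ge0$ and $\re J+\sum B_i^tB_i>0$. If
\[
\Big|\int_{\R^m}e^{-\langle Jy,y\rangle}\prod f_i(B_iy)\,dy\Big|\le N\prod\|f_i\|_{p_i}
\]
for all Gaussian functions, then the same holds for all Schwartz functions with the constant $c^dN$.
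\end{corollary}

\begin{proof}
The operator $S_\epsilon f=e^{-\epsilon|x|^2}e^{\epsilon\Delta}f$ is a contraction of every $L^p$ and preserves Gaussian functions. Replacing each $f_i$ by $S_\epsilon f_i$ gives a form $I_K$ with a Gaussian kernel and $\|K\|^G_\bp\le N$. Apply (\ref{main}) and let $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{wick}
Let $1<p,q,r<\infty$. For complex $m\times m$ matrices $C$, $D$, $T$ satisfying (\ref{localHY}), let $N$ be the best constant in (\ref{HY}). Let $N^G$ be the best constant when $\varphi\in L^p(\gamma)$ and $\psi\in L^q(\gamma)$ are exponentials of quadratic polynomials. If (\ref{goodHY}) holds, then $N\le c^mN^G$. Otherwise $N/N^G$ is unbounded already for $m=4$.
\end{corollary}

\begin{proof}
By Lemma \ref{dictionary}, $N/N^G=\|K\|_\bp/\|K\|_\bp^G$ for the kernel given by (\ref{ACDT}) and $\bp=(p,q,r')$. This proves the first claim.

If (\ref{goodHY}) fails, take a kernel with a large ratio. Make $d_1=d_2=d_3=4$ by Observation \ref{dummy}, and normalize the kernel by Lemma \ref{normalize}. Both norms depend continuously on $A$ in the open set (\ref{local}). We may therefore assume that $A_{31}$ and $A_{32}$ are invertible, and then solve (\ref{ACDT}) for $C$, $D$, $T$.
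\end{proof}

\section{Gaussian kernels from $L^p$ to $L^q$ when $p>q$}

Theorem \ref{range} shows that the conclusion of Theorem \ref{Lieb} fails for every pair $1<q<p<\infty$. We now compute the norm in this range. Let $s$ be the point of $[q,p]$ nearest to $2$, and define $a$ and $b$ by
\[
\frac1a=\frac1s-\frac1p,\qquad\frac1b=\frac1q-\frac1s .
\]
For a Gaussian kernel $K(y,x)$ put $K_{u,v}(y,x)=K(y,x)/(v(y)u(x))$ and
\begin{equation}\label{Phi}
\Phi(K)=\inf_{u,v}\ \|u\|_a\,\|v\|_b\,\|K_{u,v}\|^G_{s\to s}.
\end{equation}
Here $u$ and $v$ range over the positive centered Gaussian functions for which $K_{u,v}$ is a bounded function, except that $u=1$ if $a=\infty$ and $v=1$ if $b=\infty$. Every integral in (\ref{Phi}) is Gaussian, so $\Phi(K)$ is a minimax over finitely many parameters.

\begin{theorem}\label{minimax}{\bf (Gaussian kernels have Gaussian changes of density)}
Let $1<q<p<\infty$. The infimum (\ref{Phi}) is attained, and $\Phi(K\otimes K')=\Phi(K)\Phi(K')$. There is $c=c(p,q)$ such that every Gaussian kernel in $d$ variables satisfies
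\begin{equation}\label{twosided}
c\,d^{-1/2}\,\Phi(K)\le\|K\|_{p\to q}\le\Phi(K).
\end{equation}
If $q\le2\le p$, the factor $d^{-1/2}$ can be omitted. In all cases,
\begin{equation}\label{limit}
\lim_{N\to\infty}\|K^{\otimes N}\|_{p\to q}^{1/N}=\Phi(K).
\end{equation}
\end{theorem}

\begin{proof}
By H\"older's inequality and Theorem \ref{Lieb},
\begin{equation}\label{chain}
\begin{split}
\|Kf\|_q&\le\|v\|_b\|(Kf)/v\|_s\le\|v\|_b\|K_{u,v}\|^G_{s\to s}\|uf\|_s\\
&\le\|v\|_b\|K_{u,v}\|^G_{s\to s}\|u\|_a\|f\|_p .
\end{split}
\end{equation}
This is the upper bound in (\ref{twosided}). Formula (\ref{limit}) will follow from (\ref{twosided}) and multiplicativity.

Transposing $K$ replaces $(p,q,s,a,b)$ by $(q',p',s',b,a)$ and preserves both the norm and $\Phi$. So we may assume $q<2$. Then $s=\min(p,2)$ and $b<\infty$.

\step{1}{We allow measurable weights, which makes the problem convex.}
Let ${\cal F}$ be the class of Gaussian functions if $p<2$, and the Schwartz class if $p\ge2$. Put $\alpha=a/s\in(1,\infty]$ and $\beta=b/s$. Call a pair of non--negative measurable functions $(U,V)$, with $U\in L^\alpha$, \emph{admissible} if
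\begin{equation}\label{adm}
\int|Kf|^sV\,dy\le\int|f|^sU\,dx\qquad\mbox{for all }f\in{\cal F}.
\end{equation}
Define
\[
[V]=\Big(\int V^{-\beta}\Big)^{-1/\beta},\qquad\frac1{\Psi(K)}=\sup\{[V]:\ (U,V)\mbox{ admissible},\ \|U\|_\alpha\le1\}.
\]
Each pair $u,v$ in (\ref{Phi}) with finite $\|K_{u,v}\|^G_{s\to s}$ gives the admissible pair $U=(\|K_{u,v}\|^G_{s\to s}\,u)^s$, $V=v^{-s}$. Hence $\Psi\le\Phi^s$. Moreover $\Phi<\infty$, since $K_{u,v}$ is a Gaussian kernel when $u$ and $v$ decay slowly enough.

We claim that there is a unique optimal pair, with the convention $U=1$ when $\alpha=\infty$. Admissible pairs form a convex set, and we are minimizing the strictly convex functional $\int V^{-\beta}$. Take a minimizing sequence $(U_k,V_k)$. By weak compactness and Mazur's lemma, we may assume that $U_k$ converges in $L^\alpha$. The function $Kg$ has no zeros, and $V_k$ is bounded in $L^1(|Kg|^sdy)$. By Koml\'os' theorem \cite{Komlos}, a bounded sequence in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere. Fatou's lemma shows that the resulting limit $(U,V)$ is admissible and optimal. In particular $0<V<\infty$ almost everywhere, and $\Psi>0$.

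Strict convexity makes $V$ unique. Suppose that $\alpha<\infty$ and that two different functions $U$ were optimal. Their mean would have norm less than $1$, and a multiple of the mean pair would do better. This proves the claim.

\step{2}{The quantity $\Psi$ is multiplicative.}
The class ${\cal F}$ is preserved by freezing a group of variables, and by applying a Gaussian kernel in a group of variables. Applying (\ref{adm}) in one group at a time, we see that tensor products of admissible pairs are admissible. So $\Psi(K\otimes K')\le\Psi(K)\Psi(K')$.

Conversely, let $(U,V)$ be admissible for $K\otimes K'$, and let $f'\in{\cal F}$. Testing on products $f\otimes f'$ shows that
\[
U_{f'}=\int U(\cdot,x')|f'(x')|^sdx',\qquad V_{f'}=\int V(\cdot,y')|K'f'(y')|^sdy'
\]
form an admissible pair for $K$. Thus $\Psi(K)[V_{f'}]\le\|U_{f'}\|_\alpha$. We use Minkowski's integral inequality on the right, and its reverse form for the negative exponent $-\beta$ on the left:
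\[
\Psi(K)\int[V(\cdot,y')]\,|K'f'(y')|^sdy'\le\int\|U(\cdot,x')\|_\alpha|f'(x')|^sdx' .
\]
This is (\ref{adm}) for $K'$. Therefore $\Psi(K')\Psi(K)[V]\le\|U\|_\alpha$, which gives the opposite inequality.

\step{3}{The optimal weights are Gaussian, and $\Psi=\Phi^s$.}
Let $(U,V)$ be optimal for $K$. By Step 2, $(U\otimes U,V\otimes V)$ is optimal for $K\otimes K$. This kernel is invariant when the rotation
\[
(x,x')\mapsto(x\cos\theta+x'\sin\theta,\,-x\sin\theta+x'\cos\theta)
\]
is applied to both $(x,x')$ and $(y,y')$, and ${\cal F}$ is invariant too. By uniqueness, $V\otimes V$ is invariant under all these rotations. By Maxwell's characterization of the normal law, the integrable function $V^{-\beta}$ is a centered Gaussian function. If $\alpha<\infty$, the same holds for $U^\alpha$.

Put $u=U^{1/s}$ and $v=V^{-1/s}$, so that $\|u\|_a\|v\|_b=\Psi^{1/s}$. We check that $K_{u,v}$ is a bounded function. Let $M'$ be its matrix and write $Z=(y,x)$. By (\ref{adm}), we have $|I_{K_{u,v}}(f_1,f_2)|\le\|f_1\|_{s'}\|f_2\|_s$ for
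\[
(f_1\otimes f_2)(Z)=\exp\left(-\tfrac\lambda2|Z-Z_0|^2+i\langle(\im M')Z_0,Z\rangle\right),
\]
if $\lambda$ is fixed and large enough. The right--hand side does not depend on $Z_0$. The left--hand side is a fixed multiple of
\[
|K_{u,v}(Z_0)|\exp\left(\tfrac12\re\langle(M'+\lambda I)^{-1}\omega,\omega\rangle\right),\qquad\omega=(\re M')Z_0,
\]
and the exponential is at least $1$. So $K_{u,v}$ is bounded.

Now (\ref{adm}) gives $\|K_{u,v}\|^G_{s\to s}\le1$. This is immediate if $p<2$, where $u=1$, and follows from the density of $C_c^\infty$ if $p\ge2$. Hence $\Phi^s=\Psi$, and $u,v$ attain the infimum (\ref{Phi}).

If $p\ge2$, Theorem \ref{Maurey} provides an admissible pair which shows that $\Phi=\Psi^{1/2}\le c\|K\|_{p\to q}$. Only the lower bound for $q<p<2$ remains.

\step{4}{For Gaussian functions, a weak type bound is almost a strong one.}
Let $q<p=s<2$, and let $m\le d$ be the dimension of the variable $y$. Multiply $K$ by a constant so that $\Phi(K)=1$. For the optimal $V$, the measure $d\nu=V^{-\beta}dy$ is then a Gaussian probability measure. Put $Sf=V^{\beta/q}Kf$. Since $\beta=q/(p-q)$,
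\[
\|Sf\|_{L^q(\nu)}=\|Kf\|_q,\qquad|Sf|^pd\nu=|Kf|^pV\,dy .
\]

If $\rho$ is a Gaussian probability density on $\R^m$, then $\log\rho$ has variance $m/2$ with respect to $\rho\,dy$. By Chebyshev's inequality, there is a set $E_\rho$ with $\int_{E_\rho}\rho\ge7/8$ on which $\log\rho$ stays in an interval of length $4\sqrt m$. Let $E$ be the intersection of $E_{V^{-\beta}}$ with the set given by Theorem \ref{Nikishin} for $S$. Then $\nu(E)\ge3/4$.

Let $f$ be Gaussian with $\|f\|_p=1$. By (\ref{adm}), $|Kf|^pV=\kappa\rho$, where $\kappa\le1$ and $\rho$ is a Gaussian probability density. The complement of $E_\rho$ contributes at most $1/8$ to $\int|Sf|^pd\nu$. On $E\cap E_\rho$, the function $\log|Sf|^p=\log\kappa+\log\rho-\log V^{-\beta}$ stays in an interval of length $8\sqrt m$. So this set is covered by at most $10\sqrt m$ layers $\{e^j<|Sf|^p\le e^{j+1}\}$. Applying Theorem \ref{Nikishin} to each layer, we get
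\[
\int_E|Kf|^pV\,dy\le\frac18+10e\sqrt m\,\big(8\|K\|_{p\to q}\big)^p .
\]
Suppose that the last term were at most $1/8$. Then, for every $\delta>0$, the weight
\[
V_\delta=\frac{1+\delta1_E}{1+\delta/4}\,V
\]
would be admissible together with $U=1$. But the derivative of $\int V_\delta^{-\beta}$ at $\delta=0$ is $\beta(1/4-\nu(E))<0$, which contradicts the optimality of $V$. Hence $\|K\|_{p\to q}\ge c\,m^{-1/(2p)}\ge c\,d^{-1/2}$.
\end{proof}

We apply the theorem to second quantization. For $1<p\le q<\infty$ and $z\in\C$, the theorem of Weissler and Epperson (\cite{Weissler}, \cite{Epperson}; see also \cite{Janson}) states that $\Gamma(zI)$ is a contraction from $L^p(\gamma)$ to $L^q(\gamma)$ if and only if $Q_q(zw)\le Q_p(w)$ for all $w\in\C$. The next corollary settles the remaining exponents. Let $\gamma_\infty$ be the product of countably many copies of the standard Gaussian measure $\gamma$ on $\R^m$.

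\begin{corollary}\label{hyper}{\bf (Complex hypercontractivity for $p>q$)}
Let $1<q<p<\infty$, let $s$ be the point of $[q,p]$ nearest to $2$, and let $B$ be a complex $m\times m$ matrix. Then $\Gamma(B\oplus B\oplus\cdots)$ is bounded from $L^p(\gamma_\infty)$ to $L^q(\gamma_\infty)$ if and only if $\Gamma(B)$ is a contraction of $L^s(\gamma)$. In that case its norm is $1$. In particular, $\Gamma(zI)$ is bounded if and only if
\[
Q_s(zw)\le Q_s(w)\qquad\mbox{for all }w\in\C .
\]
\end{corollary}

\begin{proof}
If $\Gamma(B)$ is a contraction of $L^s$, so are its tensor powers, by Fubini's theorem. Since $q\le s\le p$ and the measures are probabilities, they are contractions from $L^p$ to $L^q$. Constant functions show that the norm is $1$.

Conversely, suppose that the operators $\Gamma(B)^{\otimes N}$ are uniformly bounded from $L^p$ to $L^q$. Their norms are supermultiplicative in $N$, so they all equal $1$. Testing on exponential functions gives $Q_q(B\xi)\le Q_p(\xi)$.

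Fix $0<\rho<1$. The form $\int(\Gamma(\rho B)\varphi)\chi\,d\gamma$ satisfies (\ref{local}). By Lemma \ref{dictionary} there is a Gaussian kernel $K$ with
\[
K(\iota_p\varphi)(y)=Kg(y)\,(\Gamma(\rho B)\varphi)(\sqrt{q'}\,y),
\]
and $|Kg|^q$ is a multiple of $g^{q'}$. The Mehler operator $\Gamma(\rho I)$ is a contraction of $L^p$, so all tensor powers of $\Gamma(\rho B)$ have norm $1$. Thus $\|K^{\otimes N}\|_{p\to q}=(\|Kg\|_q/\|g\|_p)^N$, and (\ref{limit}) gives $\Phi(K)=\|Kg\|_q/\|g\|_p$.

For the optimal weights and $f=g$, every inequality in (\ref{chain}) is therefore an equality. The equality cases of H\"older's inequality show that $(ug)^s$ is a multiple of $g^p$, and that $|Kg/v|^s$ is a multiple of $|Kg|^q$. The equality in the middle shows that, for all $f$,
\[
\frac{\|(Kf)/v\|_s}{\|(Kg)/v\|_s}\le\frac{\|uf\|_s}{\|ug\|_s}.
\]
For $f=\iota_p\varphi$ this reads $\|\Gamma(\rho B)\varphi\|_{L^s(\gamma)}\le\|\varphi\|_{L^s(\gamma)}$. Now take $\varphi$ in the span of the exponential functions and let $\rho\to1$. The last assertion follows from the Weissler--Epperson theorem with both exponents equal to $s$.
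\end{proof}

\noindent{\bf Comments:}

\begin{itemize}

\item The closest earlier work is \cite{Lieb}. For $p>q$ it covers real kernels and, when $p\le2$ or $q\ge2$, kernels whose mixed term is purely imaginary. It also contains an example indicating that the range $p>q$ behaves differently. The mixed terms of the kernels in Section 5 have both a real and an imaginary part.

\item The later Gaussian saturation theorems in \cite{BW}, \cite{CL}, \cite{BN} and \cite{NT} concern positive kernels. Sharp inequalities for particular oscillatory objects appear in \cite{IK}, for products of Mehler transforms, and in \cite{QX}, for the Weyl transform.

\item Several ideas are borrowed. The rotation argument in Step 3 of Theorem \ref{minimax} is Lieb's, applied here to weights rather than to maximizers. Tensorization by Minkowski's inequality goes back to \cite{Beckner}. That boundedness into a larger space, combined with symmetry, forces a stronger estimate is a principle of Stein \cite{Stein}. The functions in Step 5 of Theorem \ref{range} are modelled on the grid states of Gottesman, Kitaev and Preskill \cite{GKP}.

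\item In the real setting of \cite{DLS15}, exponential functions decide whether (\ref{HY}) holds in infinite dimension. With complex parameters they do not decide even the case $\psi=1$. For example, take $p=3$, $q=3/2$ and $z=i\sqrt2$. Then $Q_q(zw)=Q_p(w)$ for all $w$, whereas Corollary \ref{hyper} requires $|z|\le1$.

\item For $n=2$ the factor $c^d$ in (\ref{main}) can be replaced by $1$, by Theorem \ref{Lieb}. For $n\ge3$ our argument does not identify the best factor. Corollaries \ref{oscBL} and \ref{wick} are therefore finite dimensional statements.

\end{itemize}

\end{document}
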